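# Every CAT(0) space carries a CAT(−1) metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every CAT(0) space admits a complete CAT(−1) metric that is locally bilipschitz to the original one. This answers a question of Lytchak and Stadler. The same holds for open balls of radius at most $\pi/\sqrt\kappa$ in CAT($\kappa$) spaces with $\kappa>0$, and this radius is optimal. The main tool is a non-conformal deformation: a convex spacelike graph over a CAT(0) space is again CAT(0).

## 1. Introduction

Throughout, CAT($\kappa$) spaces are complete length spaces. They need not be locally compact, finite-dimensional or geodesically complete. Put $D_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$ and $D_\kappa=\infty$ for $\kappa\le0$.

### Previous results

Lytchak and Stadler [LS20, Theorem 1.1] proved that an open ball of finite radius $R<D_\kappa/2$ in a CAT($\kappa$) space carries a complete CAT(−1) metric that is locally bilipschitz to the given one. On a whole CAT(0) space they obtained a locally negatively curved metric, with a curvature bound tending to zero at infinity [LS20, Theorem 5.2]. They asked [LS20, Question 1.3] whether every CAT(0) space has a CAT(−1) metric defining the same topology.

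Their method is the conformal deformation introduced in [LS19]. As they observe, it cannot answer the question, because no complete conformal metric on the Euclidean plane has curvature at most $-1$.

A positive answer is known for special spaces: Hadamard manifolds, Euclidean cones (by Berestovskii's theorem [BH, II.3.14]), and products $X\times\mathbb R$ (by the warped product theorem of [AB]). Ancel and Guilbault [AG] constructed CAT(−1) metrics on interiors of compact contractible PL manifolds of dimension at least five. To my knowledge, the general question has remained open.

### New results

**Theorem A.** *Let $(X,d)$ be CAT($\kappa$), let $o\in X$, and let $0<R\le D_\kappa$. The value $R=\infty$ is allowed if $\kappa\le0$. Then the open ball $O=B_R(o)$ carries a complete CAT(−1) metric $d'$ such that the identity $(O,d)\to(O,d')$ is locally bilipschitz.*

*Moreover, $d'(o,\cdot)$ is a function of $r=d(o,\cdot)$, geodesics from $o$ remain geodesics up to parametrization, and every isometry of $(O,d)$ fixing $o$ preserves $d'$.*

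*In particular, every CAT(0) space is homeomorphic to a CAT(−1) space. In this case one can take*
$$
d'(x,y)=\inf_\gamma\int\sqrt{(1+r^2)\big(|\gamma'|^2-r'^2\big)+\frac{r'^2}{1+r^2}}\;dt. \tag{1.1}
$$

Here $\gamma$ runs over Lipschitz curves from $x$ to $y$, $|\gamma'|$ is the metric speed, and $r$ stands for $r\circ\gamma$.

The range of radii is optimal, since a larger ball in the round sphere is not contractible. The word "locally" cannot be dropped, since $\mathbb R^2$ is not Gromov hyperbolic. Unlike the metric in [LS20], ours is not conformal to $d$; for $\mathbb R^2$ this is unavoidable.

The main new ingredient is the following theorem.

**Theorem B.** *Let $X$ be CAT(0), and let $f:X\to\mathbb R$ be convex and $L$-Lipschitz with $L<1$. Then*
$$
d_f(x,y)=\inf_\gamma\int\sqrt{|\gamma'|^2-(f\circ\gamma)'^2}\;dt \tag{1.2}
$$
*is a CAT(0) metric on $X$. Along every unit speed $d_f$-geodesic $\gamma$, the function $f$ is convex and $|\gamma'|^2-(f\circ\gamma)'^2=1$ almost everywhere.*

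This is the intrinsic metric of the graph of $f$ in the Lorentzian product of $X$ with a time axis. For smooth data, Theorem B follows from the Gauss equation. The case of affine $f$ goes back to Lytchak and Schroeder [LSch].

The idea of the proof is to write $d_f$ as a minimum of functions $C_{a,b}(x,y)+af(x)-bf(y)$, where $C_{a,b}$ is convex in the *old* metric. We transfer this convexity to the new geodesics. We then show that the new tangent cones are Euclidean cones, which upgrades convexity of $d_f$ to the CAT(0) inequality.

Theorem B lets us compress the radial direction of $X$ to finite length while keeping tangential lengths. After this compression, a conformal change does give a complete CAT(−1) metric. Besides textbook material [BH, Ba], we use only the conformal change theorem of [LS20], stated in Section 7.

Statements about derivatives of Lipschitz curves and functions are meant almost everywhere. In Sections 2–6, $X,f,L$ are as in Theorem B, and $\Lambda=L/\sqrt{1-L^2}$.

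## 2. Regular geodesics

For an $L$-Lipschitz function $\varphi$ on any metric space $Z$, put
$$
q_\varphi(x,y)=\sqrt{d(x,y)^2-(\varphi(x)-\varphi(y))^2},\qquad
d_\varphi(x,y)=\inf\sum_i q_\varphi(x_{i-1},x_i).
$$
The infimum is over finite chains from $x$ to $y$. Clearly $\sqrt{1-L^2}\,d\le d_\varphi\le d$. For a Lipschitz curve $\gamma$, differentiating $t\mapsto d_\varphi(\gamma(0),\gamma(t))$ and using $d_\varphi\le q_\varphi$ gives
$$
d_\varphi(\gamma(0),\gamma(\ell))\le\int_0^\ell\sqrt{|\gamma'|^2-(\varphi\circ\gamma)'^2}. \tag{2.1}
$$
Along a geodesic from $x$ to $y$, this integral is at most $q_\varphi(x,y)$, by Jensen's inequality. Hence on $X$ the chain definition agrees with (1.2), and $(X,d_f)$ is a complete length space.

**Lemma 2.1.** *Let $\gamma:[0,\ell]\to Z$ be Lipschitz, and let $h:[0,\ell]\to\mathbb R$ be convex and Lipschitz. Suppose that $|\gamma'|^2\le1+h'^2$ and $g:=h-\varphi\circ\gamma\ge0$. Then*
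$$
d_\varphi(\gamma(0),\gamma(\ell))\le \ell+h'(\ell-)g(\ell)-h'(0+)g(0)-\tfrac12\int_0^\ell g'^2 .
$$

*Proof.* Since $\sqrt u\le(1+u)/2$, the integrand in (2.1) is at most $1+h'g'-g'^2/2$. Integrate $h'g'$ by parts and use $\int g\,dh''\ge0$. ∎

A Lipschitz curve $\gamma:[0,\ell]\to X$ is a *unit speed regular geodesic* if
$$
h=f\circ\gamma\ \text{ is convex},\qquad |\gamma'|^2\le1+h'^2,\qquad d_f(\gamma(0),\gamma(\ell))=\ell .
$$
By (2.1), it is then a unit speed $d_f$-geodesic and $|\gamma'|^2=1+h'^2$. The values of $h'$ are its *slopes*. They lie in $[-\Lambda,\Lambda]$, because $|h'|\le L|\gamma'|$. Affine reparametrizations of such curves, including constant curves, are called *regular geodesics*. Subarcs and reversals of regular geodesics are regular.

Fix a nonprincipal ultrafilter $\omega$. The ultrapower $X^\omega$ is CAT(0), and the induced function $f^\omega$ is convex and $L$-Lipschitz.

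**Lemma 2.2.** *Any two points of $(X^\omega,f^\omega)$ are joined by a regular geodesic, and $d_{f^\omega}$ restricts to $d_f$ on $X$.*

*Proof.* Let $x\ne y$ in $X$ and $\varepsilon>0$. Among chains from $x$ to $y$ of $q_f$-length at most $d_f(x,y)+\varepsilon$, take one with the fewest points. For consecutive points $z_-,z,z_+$, put
$$
q_\pm=q_f(z,z_\pm)>0,\qquad \lambda=\frac{q_-}{q_-+q_+},\qquad \bar f=(1-\lambda)f(z_-)+\lambda f(z_+).
$$
We claim that $f(z)<\bar f$. Otherwise, the point $m$ at fraction $\lambda$ of $[z_-,z_+]$ satisfies $0\le f(z)-\bar f\le f(z)-f(m)\le d(z,m)$. From the CAT(0) inequality
$$
(1-\lambda)d(z,z_-)^2+\lambda d(z,z_+)^2\ge d(z,m)^2+\lambda(1-\lambda)d(z_-,z_+)^2 \tag{2.2}
$$
subtract the corresponding identity for the real numbers $f(z),f(z_\pm),\bar f$. This gives
$$
\lambda(1-\lambda)(q_-+q_+)^2=(1-\lambda)q_-^2+\lambda q_+^2\ge\lambda(1-\lambda)q_f(z_-,z_+)^2 .
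$$
So $z$ could be deleted from the chain, a contradiction.

Join consecutive points by geodesics of $X$, traversing each in time equal to the $q_f$-distance of its endpoints. Interpolate the values of $f$ at the vertices linearly. We obtain a curve $\gamma$ and, by the claim, a convex function $h$ with $|h'|\le\Lambda$, such that
$$
|\gamma'|^2\le1+h'^2,\qquad h\ge f\circ\gamma,\qquad h=f\circ\gamma\ \text{ at both ends}. \tag{2.3}
$$

Now let $x=(x_n)\neq y=(y_n)$ in $X^\omega$, and let $\ell=\lim_\omega d_f(x_n,y_n)$. Every chain in $X^\omega$ is an ultralimit of chains, so $d_{f^\omega}(x,y)\ge\ell$. Apply the construction to $x_n,y_n$ with $\varepsilon=1/n$, and let $(\gamma,h)$ be the ultralimit, defined on $[0,\ell]$.

The limit satisfies (2.3). Indeed, on each subinterval, $\int\sqrt{1+h'^2}$ is continuous under uniform convergence of uniformly Lipschitz convex functions. Lemma 2.1 now gives
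$$
\ell\le d_{f^\omega}(x,y)\le\ell-\tfrac12\int(h-f^\omega\circ\gamma)'^2.
$$
Thus $d_{f^\omega}(x,y)=\ell$ and $h=f^\omega\circ\gamma$, which proves both assertions. ∎

It suffices to show that $d_{f^\omega}$ is CAT(0). A complete length subspace of a CAT(0) space is convex, because approximate midpoints converge to the midpoint. So $(X,d_f)$ will be CAT(0), and by uniqueness all its geodesics will be regular.

**In Sections 3–6 we therefore assume that any two points of $X$ are joined by a regular geodesic.** Convexity of functions on $X$ or $X\times X$, and segments $[x,y]$, always refer to the original metric.

## 3. Transferring convexity

Let $\alpha:I\to X$ be a Lipschitz curve on a compact interval, and let $h:I\to\mathbb R$ be convex and Lipschitz. Call $(\alpha,h)$ *balanced* if $\alpha$ minimizes
$$
\zeta\mapsto\int|\zeta'|^2\,dt+2\int f\circ\zeta\;dh''
$$
among Lipschitz curves with the same endpoints. A geodesic of $X$ is balanced with $h=0$.

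**Lemma 3.1.** *A regular geodesic $\alpha$ is balanced with $h=f\circ\alpha$.*

*Proof.* Let $\zeta$ be a competitor and $k=f\circ\zeta$. By (2.1) and Cauchy–Schwarz, $\int(|\zeta'|^2-k'^2)\ge\int(|\alpha'|^2-h'^2)$. Therefore
$$
\int|\zeta'|^2-\int|\alpha'|^2\ge\int(k'^2-h'^2)\ge2\int h'(k-h)'=-2\int(k-h)\,dh''.\qquad∎
$$

We use the proximal maps of Jost [J] and Mayer [M]. Let $C$ be a convex Lipschitz function on the CAT(0) space $X\times X$. For $s>0$, let $J_sz$ be the unique minimizer of $C+d(z,\cdot)^2/(2s)$, and let $J_0z=z$. Strong convexity of this function gives, for all $w$,
$$
d(J_sz,w)^2+d(z,J_sz)^2\le d(z,w)^2+2s\big(C(w)-C(J_sz)\big). \tag{3.1}
$$
Let $w_i=J_{s_i}z_i$ for $i=0,1$. Add (3.1) for $(z_0,s_0,w_1)$ and for $(z_1,s_1,w_0)$. In a CAT(0) quadrilateral, the sum of the squared diagonals is at most the sum of the squared sides. Applying this to $z_0z_1w_1w_0$ yields
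$$
d(w_0,w_1)^2+2(s_1-s_0)\big(C(w_1)-C(w_0)\big)\le d(z_0,z_1)^2. \tag{3.2}
$$
In particular, $(s,z)\mapsto J_sz$ is Lipschitz.

Write $J_s(x,y)=(x_s,y_s)$. Testing (3.1) with $(w,y_s)$, where $w\in X$, gives
$$
d(x_s,w)^2+d(x,x_s)^2\le d(x,w)^2+2s\big(C(w,y_s)-C(x_s,y_s)\big). \tag{3.3}
$$
If $C$ is $A$-Lipschitz in its first variable, the choice $w=x$ shows that $d(x,x_s)\le As$. The same applies to the second variable.

The next proof is modelled on the gradient flow variation in [LS20, Section 3].

**Lemma 3.2.** *Let $(\alpha,h_\alpha)$ and $(\beta,h_\beta)$ be balanced on $I$, and let $P,Q\in\mathbb R$ and $s_0>0$. Suppose that*
$$
f(x_s)-f(x)\le Ps,\qquad f(y_s)-f(y)\le Qs
$$
*whenever $(x,y)=(\alpha(t),\beta(t))$ with $t\in I$ and $0\le s\le s_0$. Then $C(\alpha,\beta)+Ph_\alpha+Qh_\beta$ is convex on $I$.*

*Proof.* Let $\chi\ge0$ be smooth and compactly supported in the interior of $I$. Put $c=(\alpha,\beta)$ and $c_\varepsilon(t)=J_{\varepsilon\chi(t)}c(t)$. By (3.2),
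$$
|c_\varepsilon'|^2+2\varepsilon\chi'\,(C\circ c_\varepsilon)'\le|c'|^2 .
$$
Use the two components of $c_\varepsilon$ as competitors for $\alpha$ and $\beta$, and add the resulting inequalities. For small $\varepsilon>0$, division by $2\varepsilon$ gives
$$
0\le\int\chi''\,C\circ c_\varepsilon\,dt+P\int\chi\,dh_\alpha''+Q\int\chi\,dh_\beta''.
$$
Let $\varepsilon\to0$. ∎

## 4. Tangent cones

Fix $x\in X$. For curves starting at $x$, put $d_0(c,\tilde c)=\limsup_{t\downarrow0}d(c(t),\tilde c(t))/t$. For constant speed geodesics of $X$ this is a limit. The completed metric quotient of the space of these geodesic germs is the tangent cone $T_x$, the Euclidean cone over the space of directions.

Write $|v-w|$ for the distance in $T_x$, and put $\langle v,w\rangle=\frac12(|v|^2+|w|^2-|v-w|^2)$. This product is positively homogeneous in each variable. The map $\log=\log_x$, sending $y$ to the germ of $[x,y]$ parametrized on $[0,1]$, is 1-Lipschitz, and $|\log y|=d(x,y)$.

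The derivative of $f$ along geodesic germs extends to a positively homogeneous $L$-Lipschitz function $\varphi=\varphi_x$ on $T_x$. By convexity of $f$,
$$
g_x(y):=f(y)-f(x)-\varphi(\log y)\ge0 .
$$

A curve starting at $x$ has *velocity* $v\in T_x$ if it is a $d_0$-limit of geodesic germs converging to $v$. If $c,\tilde c$ have velocities $v,w$, approximation by geodesic germs gives, as $t\downarrow0$,
$$
\frac{d(c(t),\tilde c(t))}t\to|v-w|,\qquad \frac{\log c(t)}t\to v,\qquad \frac{f(c(t))-f(x)}t\to\varphi(v). \tag{4.1}
$$
In particular, $g_x(c(t))=o(t)$.

**Lemma 4.1.** *Every regular geodesic $\alpha$ starting at $x$ has a velocity.*

*Proof.* Let $h=f\circ\alpha$ and $\bar h(t)=(h(t)-h(0))/t$. Let $\sigma_t:[0,t]\to X$ parametrize $[x,\alpha(t)]$. Lemma 3.2 with $C=d$ and $P=Q=L$ shows that $d(\alpha,\sigma_t)+Lh$ is convex on $[0,t]$. Hence
$$
d(\alpha(s),\sigma_t(s))\le Ls\big(\bar h(t)-\bar h(s)\big).
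$$
So $d_0(\alpha,\sigma_t)\le L(\bar h(t)-h'(0+))\to0$ as $t\downarrow0$. The germs $\sigma_t$ are therefore Cauchy in $T_x$, and their limit is the velocity. ∎

On $T_x$ we have the chain metric $d_\varphi$. Put
$$
\|v\|=q_\varphi(0,v),\qquad \langle v,w\rangle_f=\tfrac12\big(\|v\|^2+\|w\|^2-d_\varphi(v,w)^2\big).
$$

**Lemma 4.2.** *The space $(T_x,d_\varphi)$ is a Euclidean cone over $S=\{\|v\|=1\}$. In particular, $\langle\cdot,\cdot\rangle_f$ is positively homogeneous in each variable. Moreover:*

1. $\langle v,w\rangle_f\ge\langle v,w\rangle-\varphi(v)\varphi(w)$.
2. *If $\|v\|=1$, then $\langle v,\cdot\rangle_f$ is 1-Lipschitz for $d_\varphi$.*
3. *If $\|v_+\|=\|v_-\|=\frac12d_\varphi(v_+,v_-)$, then $\langle w,v_+\rangle_f+\langle w,v_-\rangle_f\le0$ for all $w$.*

*Proof.* For $v,w\in S$, put $k=\langle v,w\rangle-\varphi(v)\varphi(w)$. Then $q_\varphi(sv,tw)^2=s^2+t^2-2stk$, so $k\le1$. Let $\theta(v,w)=\arccos\max(k,-1)$. Let $\angle(v,w)\in[0,\pi]$ be the infimum of $\sum\theta(v_{i-1},v_i)$ over chains in $S$ from $v$ to $w$. We claim that
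$$
d_\varphi(sv,tw)=\sqrt{s^2+t^2-2st\cos\angle(v,w)} .
$$
The right side is a pseudometric bounded by $q_\varphi$, hence by $d_\varphi$.

For the converse, if $\angle(v,w)=\pi$, use the chain through $0$. Otherwise take a chain in $S$ with $\sum\theta<\pi$. Draw rays in the plane with these consecutive angles. The segment joining the points of radii $s$ and $t$ on the extreme rays meets the other rays in order. The intersection points give a chain in $T_x$ whose $q_\varphi$-length equals the length of the segment. Taking the infimum proves the claim.

Assertion 1 restates $d_\varphi\le q_\varphi$. Assertion 2 follows from $\langle v,w\rangle_f=\lim_{s\to\infty}(s-d_\varphi(sv,w))$. In assertion 3, unless the vectors vanish, $v_+$ and $v_-$ make angle $\pi$. So their angles with $w$ add up to at least $\pi$. ∎

Suppose a unit speed regular geodesic from $y$ to $z$ has all slopes at most $p$, where $p\ge-\Lambda$. Apply Lemma 2.1 to its image under $\log$, with the convex function $h-f(x)$. We obtain
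$$
d_\varphi(\log y,\log z)\le d_f(y,z)+p\,g_x(z)+\Lambda\,g_x(y). \tag{4.2}
$$
This also holds when $y=z$.

**Lemma 4.3.** *If $c,\tilde c$ have velocities $v,w$ at $x$, then $d_f(c(t),\tilde c(t))/t\to d_\varphi(v,w)$.*

*Proof.* The lower bound follows from (4.1) and from (4.2) with $p=\Lambda$.

For the upper bound, take a chain $v=v_0,\dots,v_n=w$. By density, we may assume that its intermediate points are velocities of geodesics $c_i$. Put $c_0=c$ and $c_n=\tilde c$. By (4.1), $q_f(c_{i-1}(t),c_i(t))/t\to q_\varphi(v_{i-1},v_i)$. Sum over $i$. ∎

Consequently, the velocity $v$ of a regular geodesic of speed $s$ satisfies $\|v\|=s$. Also, the forward and backward velocities $v_\pm$ at an interior point of a regular geodesic satisfy the hypothesis of Lemma 4.2(3). Hence
$$
\langle w,v_+\rangle_f+\langle w,v_-\rangle_f\le0\qquad\text{for all }w. \tag{4.3}
$$

## 5. Convex majorants and first variation

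For $a\le b$, define
$$
F_{a,b}(x,y)=\inf\sum_{i=1}^n\Big(\sqrt{1+p_i^2}\;d(x_{i-1},x_i)-p_i\big(f(x_i)-f(x_{i-1})\big)\Big). \tag{5.1}
$$
The infimum is over all chains $x=x_0,\dots,x_n=y$ and all sequences $a=p_1\le\dots\le p_n=b$. Put
$$
C_{a,b}(x,y)=F_{a,b}(x,y)-af(x)+bf(y).
$$
Reversing chains shows that $C_{a,b}(x,y)=C_{-b,-a}(y,x)$.

**Lemma 5.1.** *The function $C_{a,b}$ is convex on $X\times X$. It is $\sqrt{1+a^2}$-Lipschitz in $x$ and $\sqrt{1+b^2}$-Lipschitz in $y$. Moreover, $F_{a,b}(x,y)\ge d_f(x,y)$. Equality holds if $x=y$, or if a unit speed regular geodesic from $x$ to $y$ has all slopes in $[a,b]$.*

*Proof.* Summation by parts gives
$$
C_{a,b}(x,y)=\inf\Big(\sum_{i=1}^n\sqrt{1+p_i^2}\;d(x_{i-1},x_i)+\sum_{i=1}^{n-1}(p_{i+1}-p_i)f(x_i)\Big).
$$
The Lipschitz bounds follow. For a fixed sequence $(p_i)$, this expression is convex in $(x_0,\dots,x_n)$. Any two competitors can be given the same sequence $(p_i)$ by merging their sequences and repeating points, since steps of length zero do not change (5.1). Hence $C_{a,b}$ is convex.

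By Cauchy–Schwarz, each summand in (5.1) is at least $q_f(x_{i-1},x_i)$. So $F_{a,b}\ge d_f$.

Now let $\gamma:[0,\ell]\to X$ be a geodesic as in the statement, and let $h=f\circ\gamma$. Divide $[0,\ell]$ into $n$ equal intervals $I_i$, and let $p_i$ be the mean of $h'$ on $I_i$. These means are nondecreasing. Add trivial first and last steps with parameters $a$ and $b$. The step over $I_i$ has $d$-length at most $\sqrt{1+p_i^2}\,\ell/n+\int_{I_i}|h'-p_i|$. So the sum in (5.1) is at most
$$
\ell+\sqrt{1+\Lambda^2}\sum_i\int_{I_i}|h'-p_i|=\ell+O(1/n).\qquad∎
$$

For the rest of this section, fix a unit speed regular geodesic $\gamma:[0,\ell]\to X$ from $x$ to $y$, with $\ell>0$ and $h=f\circ\gamma$. Let $v\in T_x$ be its velocity, and let $\bar v\in T_y$ be the velocity of its reversal. Thus
$$
\|v\|=\|\bar v\|=1,\qquad \varphi_x(v)=h'(0+),\qquad \varphi_y(\bar v)=-h'(\ell-).
$$

**Lemma 5.2.** *Suppose the slopes of $\gamma$ lie in $[a,b]$. Use the proximal maps of $C=C_{a,b}$.*

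1. *As $(x',y',s)\to(x,y,0+)$,*
$$
\limsup\frac{f(x'_s)-f(x')}s\le a+2\big(h'(0+)-a\big),
$$
$$
\limsup\frac{f(y'_s)-f(y')}s\le-b+2\big(b-h'(\ell-)\big).
$$
2. *If $a=h'(0+)$ and $b=h'(\ell-)$, then for all $\tilde x,\tilde y\in X$,*
$$
C(\tilde x,\tilde y)\ge C(x,y)-\langle v,\log_x\tilde x\rangle-\langle\bar v,\log_y\tilde y\rangle .
$$

*Proof.* Fix $\eta\in(0,\ell)$, and put $w=\gamma(\eta)$ and $e(\eta)=h'(\eta-)-a$. For $s\le\eta$, let $m_s$ be the point at fraction $s/\eta$ of $[x',w]$. Combining (2.2), (3.3) and $d(x',x'_s)\le s\sqrt{1+a^2}$ gives
$$
\frac{d(x'_s,m_s)^2}{s^2}\le1+a^2+\frac{d(x',w)^2}{\eta^2}+\frac2\eta\big(C(w,y'_s)-C(x'_s,y'_s)\big).
$$
By Lemma 5.1, applied to $\gamma$ and to its subarc from $w$ to $y$,
$$
C(w,y)-C(x,y)=-\eta-a\int_0^\eta h'.
$$
Also $d(x,w)^2\le\eta\int_0^\eta(1+h'^2)$. Hence, as $(x',y',s)\to(x,y,0+)$,
$$
\limsup\frac{d(x'_s,m_s)^2}{s^2}\le\frac1\eta\int_0^\eta(h'-a)^2\le e(\eta)^2. \tag{5.2}
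$$

Convexity of $f$ gives $(f(m_s)-f(x'))/s\le(f(w)-f(x'))/\eta$, and the limit of the right side is at most $a+e(\eta)$. So the first upper limit in assertion 1 is at most $a+2e(\eta)$. Let $\eta\to0$. The second estimate follows by symmetry.

For assertion 2, take $(x',y')=(x,y)$. Then $s^{-1}\log_xm_s=\eta^{-1}\log_x\gamma(\eta)$. As $\eta\to0$, this vector tends to $v$ and $e(\eta)\to0$. So (5.2) shows that $s^{-1}\log_xx_s\to v$. Likewise $s^{-1}\log_yy_s\to\bar v$. Since $\log_x$ is 1-Lipschitz,
$$
d(x_s,\tilde x)^2\ge d(x,\tilde x)^2-2\langle\log_xx_s,\log_x\tilde x\rangle ,
$$
and similarly at $y$. Inserting these inequalities in (3.1) gives
$$
C(\tilde x,\tilde y)\ge C(x_s,y_s)-\langle s^{-1}\log_xx_s,\log_x\tilde x\rangle-\langle s^{-1}\log_yy_s,\log_y\tilde y\rangle .
$$
Let $s\to0$. ∎

**Proposition 5.3.** *For all $x',y'\in X$,*
$$
d_f(x',y')\ge\ell-\langle v,\log_xx'\rangle_f-\langle\bar v,\log_yy'\rangle_f-\Lambda g_x(x')-\Lambda g_y(y').
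$$

*Proof.* Put $a=h'(0+)$ and $b=h'(\ell-)$. Take a unit speed regular geodesic from $x'$ to $y'$. Its slopes are nondecreasing. We can therefore cut it at points $\tilde x,\tilde y$ into three consecutive, possibly trivial, arcs with slopes at most $a$, in $[a,b]$, and at least $b$, respectively.

For the first arc, (4.2) and Lemma 4.2(2) give
$$
d_f(x',\tilde x)\ge\langle v,\log_x\tilde x\rangle_f-\langle v,\log_xx'\rangle_f-a\,g_x(\tilde x)-\Lambda g_x(x').
$$
The reversed third arc has slopes at most $-b$, so in the same way
$$
d_f(y',\tilde y)\ge\langle\bar v,\log_y\tilde y\rangle_f-\langle\bar v,\log_yy'\rangle_f+b\,g_y(\tilde y)-\Lambda g_y(y').
$$
For the middle arc, Lemmas 5.1, 5.2(2) and 4.2(1) give
$$
\begin{aligned}
d_f(\tilde x,\tilde y)&=F_{a,b}(\tilde x,\tilde y)\\
&\ge\ell-\langle v,\log_x\tilde x\rangle+a\big(f(\tilde x)-f(x)\big)-\langle\bar v,\log_y\tilde y\rangle-b\big(f(\tilde y)-f(y)\big)\\
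&\ge\ell-\langle v,\log_x\tilde x\rangle_f+a\,g_x(\tilde x)-\langle\bar v,\log_y\tilde y\rangle_f-b\,g_y(\tilde y).
\end{aligned}
$$
Add the three inequalities. ∎

## 6. Proof of Theorem B

**Proposition 6.1.** *For regular geodesics $\alpha,\beta:[0,1]\to X$, the function $u(t)=d_f(\alpha(t),\beta(t))$ is convex.*

*Proof.* We first show that, at every $t\in(0,1)$,
$$
\liminf_{\delta\downarrow0}\frac{u(t+\delta)+u(t-\delta)-2u(t)}\delta\ge0. \tag{6.1}
$$
This is clear if $u(t)=0$. Otherwise apply Proposition 5.3 with $x=\alpha(t)$ and $y=\beta(t)$. Let $\alpha_\pm,\beta_\pm$ be the forward and backward velocities at $t$. By (4.1),
$$
u(t\pm\delta)\ge u(t)-\delta\langle v,\alpha_\pm\rangle_f-\delta\langle\bar v,\beta_\pm\rangle_f-o(\delta).
$$
Adding and using (4.3) proves (6.1).

Fix $\varepsilon>0$ and put
$$
U=u+\varepsilon\,(f\circ\alpha+f\circ\beta+t^2).
$$
The added function is strictly convex, so $U$ also satisfies (6.1). It suffices to prove that $U$ is convex.

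Suppose instead that $U$ exceeds its chord somewhere on an interval $[t_0,t_1]$. For every $m$ close to the slope of that chord, $U(t)-mt$ attains its maximum over $[t_0,t_1]$ at an interior point. By (6.1), no point serves for two different values of $m$. So the set $E$ of these maximum points is uncountable.

Among any three points of $E$, the value of $U$ at the middle one lies on or above the chord through the other two. Therefore:

$(*)$ *No strictly convex function on an interval agrees with $U$ at three points of $E$.*

In particular, $u$ vanishes at no more than two points of $E$. Discard these. For each remaining $t\in E$, choose a unit speed regular geodesic from $\alpha(t)$ to $\beta(t)$. Then choose rationals $a\le b$ such that its initial slope lies in $[a,a+\varepsilon/2)$ and its final slope lies in $(b-\varepsilon/2,b]$.

One pair $(a,b)$ occurs on an uncountable set $E'\subset E$. Let $t_*\in E'$ be a point that is not isolated in $E'$. By Lemma 5.2(1), the hypothesis of Lemma 3.2 holds on an interval around $t_*$, with
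$$
C=C_{a,b},\qquad P=a+\varepsilon,\qquad Q=-b+\varepsilon.
$$
Hence $F_{a,b}(\alpha,\beta)+\varepsilon(f\circ\alpha+f\circ\beta+t^2)$ is strictly convex near $t_*$. By Lemma 5.1, it agrees with $U$ on $E'$. This contradicts $(*)$. ∎

Now let $x_+,x_-,z\in X$, and let $m$ be the midpoint of a regular geodesic from $x_-$ to $x_+$. Parametrize its two halves on $[0,1]$, starting at $m$, and let $v_\pm$ be their velocities. Let $w$ be the velocity of a regular geodesic from $m$ to $z$, also parametrized on $[0,1]$.

Proposition 6.1 and Lemma 4.3 give $d_f(z,x_\pm)\ge d_{\varphi_m}(w,v_\pm)$. By (4.3),
$$
\begin{aligned}
d_f(z,x_+)^2+d_f(z,x_-)^2&\ge2\|w\|^2+\|v_+\|^2+\|v_-\|^2\\
&=2d_f(z,m)^2+\tfrac12d_f(x_+,x_-)^2 .
\end{aligned}
$$
This is the Bruhat–Tits inequality, which characterizes CAT(0) spaces among complete metric spaces. Together with the reduction after Lemma 2.2, this proves Theorem B. ∎

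## 7. Proof of Theorem A

For a length space $Z$, let $e^\psi\cdot Z$ be the space obtained by measuring curves by $\int e^{\psi}|\gamma'|$. A function is *$\lambda$-convex* if its second derivative along unit speed geodesics is at least $\lambda$ in the sense of distributions.

**Conformal change theorem** (Lytchak–Stadler [LS20, Theorem 5.1]). *Let $Z$ be CAT($K$), and let $\psi:Z\to\mathbb R$ be bounded, Lipschitz and $\lambda$-convex. Then $e^\psi\cdot Z$ is locally CAT($\bar K$), where*

* (i) $\bar K=e^{-2\sup\psi}(K-\lambda)$ *if* $0\le K\le\lambda$;
* (ii) $\bar K=e^{-2\inf\psi}(K-4\lambda)$ *if* $\lambda\le0\le K$.

The cited statement has $K-4\lambda$ in both cases, while the Riemannian computation gives $K-2\lambda$. The weaker form above follows from either constant.

### Radial metrics

Let $X$ be CAT($\kappa$) with $\kappa\in\{0,1\}$, and put $\operatorname{sn}r=r$ or $\sin r$, respectively. Let $O=B_R(o)$ with $R\le D_\kappa$. For a Lipschitz curve $\gamma$ in $O$, put $\tau_\gamma=\sqrt{|\gamma'|^2-r'^2}$.

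From now on, $a$ and $b$ denote smooth positive functions on $[0,R)$. Let $O_{a,b}$ be $O$ with the length metric obtained by integrating
$$
|\gamma'|_{a,b}=\sqrt{a(r)^2\tau_\gamma^2+b(r)^2r'^2}.
$$
We record four elementary facts.

* The identity $O\to O_{a,b}$ is locally bilipschitz, since $|\gamma'|_{a,b}$ lies between $\min(a,b)|\gamma'|$ and $\max(a,b)|\gamma'|$. Distances near a point depend only on curves in a neighbourhood of that point. Isometries of $O$ fixing $o$ preserve $O_{a,b}$.
* The new distance to $o$ is $\rho=\int_0^rb$, and geodesics from $o$ remain geodesics. Indeed, $|\gamma'|_{a,b}\ge|\rho'|$, with equality along them.
* If $\int_0^Rb=\infty$, then $O_{a,b}$ is complete, because its bounded sets lie in closed balls of $X$ of radius less than $R$. It is also contractible. By the Cartan–Hadamard theorem [BH, II.4.1], it is then CAT($K$) as soon as it is locally CAT($K$), for $K\le0$.
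* For a smooth function $\psi$ of $r$, we have $e^\psi\cdot O_{a,b}=O_{e^\psi a,e^\psi b}$. This follows by subdividing curves into arcs on which $\psi$ is almost constant, and replacing these by almost minimizing arcs.

Define $j$ by $j(\rho(r))=a(r)\operatorname{sn}r$, and put $W=\int_0^\rho j$, regarded as a function on $O$.

**Lemma 7.1.** *Let $\alpha:I\to O_{a,b}$ be a unit speed minimizing geodesic with $|\alpha'|_{a,b}=1$. Then $(W\circ\alpha)''\ge j'(\rho\circ\alpha)$ in the sense of distributions.*

*Proof.* Let $\chi\ge0$ be smooth and compactly supported in the interior of $I$. Along $\alpha$, put $\rho_\varepsilon=\rho-\varepsilon\chi j(\rho)$. Since $j$ is smooth and $j(0)=0$, we have $0\le\rho_\varepsilon\le\rho$ for small $\varepsilon>0$. Let $\alpha_\varepsilon(t)$ be the point of $[o,\alpha(t)]$ with $\rho$-value $\rho_\varepsilon(t)$, and let $r_\varepsilon=r\circ\alpha_\varepsilon$.

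Apply CAT($\kappa$) comparison to the triangles $o,\alpha(t),\alpha(t')$ with $t'$ close to $t$. It shows that $\alpha_\varepsilon$ is Lipschitz and that
$$
\tau_{\alpha_\varepsilon}\le\frac{\operatorname{sn}r_\varepsilon}{\operatorname{sn}r}\,\tau_\alpha .
$$
Here we may ignore $r=0$, since $\alpha$ meets $o$ at most once. As $\alpha$ is minimizing,
$$
|I|\le\int|\alpha_\varepsilon'|_{a,b}^2\le\int\Big(\frac{j(\rho_\varepsilon)^2}{j(\rho)^2}(1-\rho'^2)+\rho_\varepsilon'^2\Big),
$$
with equality at $\varepsilon=0$. Differentiating the right side at $\varepsilon=0$ gives
$$
0\ge\int\Big(\chi j'(\rho)(1-\rho'^2)+\rho'\,(\chi j(\rho))'\Big)=\int\Big(\chi j'(\rho)+\chi'\,(W\circ\alpha)'\Big).\qquad∎
$$

### The case $R=\infty$

Here $X=O$ is CAT(0). Consider
$$
f=\int_0^{r}\sqrt{1-(1+t^2)^{-2}}\;dt .
$$
This is an increasing convex function of $r$, so it is convex on $X$. On each closed ball around $o$, its Lipschitz constant is less than $1$. Furthermore,
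$$
|\gamma'|^2-(f\circ\gamma)'^2=\tau_\gamma^2+\frac{r'^2}{(1+r^2)^2}.
$$
Apply Theorem B to these balls. It shows that $Z=O_{1,\,1/(1+r^2)}$ is locally CAT(0), and that its short geodesics satisfy the hypothesis of Lemma 7.1. For $Z$ we have
$$
\rho=\arctan r,\qquad j=\tan\rho,\qquad e^W=\frac1{\cos\rho}=\sqrt{1+r^2},\qquad j'=e^{2W}.
$$

By Lemma 7.1, on a small closed ball $V\subset Z$, the function $W$ is $\lambda$-convex with $\lambda=\inf_Ve^{2W}$. Part (i) of the conformal change theorem gives $e^W\cdot V$ the local curvature bound
$$
-\exp\big(2\inf\nolimits_VW-2\sup\nolimits_VW\big).
$$
This tends to $-1$ as $V$ shrinks to its centre. Thus
$$
Y=e^W\cdot Z=O_{\sqrt{1+r^2},\;1/\sqrt{1+r^2}}
$$
is locally CAT($K$) for every $K\in(-1,0)$.

Since $\int_0^\infty(1+r^2)^{-1/2}dr=\infty$, the space $Y$ is complete and globally CAT($K$) for all these $K$. Hence it is CAT(−1) [BH, II.1.12]. Its metric is (1.1), and the remaining assertions of Theorem A are among the facts listed above.

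### The case $R<\infty$

After increasing $\kappa$ if necessary and rescaling, we may assume that $\kappa=1$ and $R\le\pi$. It suffices to find a complete CAT(0) metric of the form $O_{a,b}$. The previous case can then be applied to it with the same base point.

Take the stereographic factor $e^{\psi_1}=2/(1+\cos r)\ge1$, and put $Z=O_{e^{\psi_1},e^{\psi_1}}$. Along unit speed geodesics in $O$, CAT(1) comparison gives $(-\cos r)''\ge\cos r\ge-1$. The function $\psi_1$ is an increasing convex function of $-\cos r$, with derivative $e^{\psi_1}/2$. Therefore $\psi_1''\ge-e^{\psi_1}/2$.

Apply part (ii) of the conformal change theorem to small closed balls around a point $y$. It gives $Z$ curvature bounds near $y$ that are arbitrarily close to
$$
e^{-2\psi_1(y)}\big(1+2e^{\psi_1(y)}\big)\le3.
$$
So $Z$ is locally CAT(4).

For $Z$ we have $\rho=2\tan(r/2)$, $j=\rho$ and $W=\rho^2/2$. The speed of a curve in $Z$ is $e^{\psi_1}|\gamma'|$, so Lemma 7.1 applies and shows that $W$ is 1-convex on $Z$. Put
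$$
\psi_2=\begin{cases}5W,&R=\pi,\\[2pt] 5W-\log\big(2\tan^2(R/2)-W\big),&R<\pi.\end{cases}
$$
This function is locally Lipschitz and 5-convex on $Z$. By part (i), applied to small closed balls, $e^{\psi_2}\cdot Z$ is locally CAT(0).

In both cases $\int e^{\psi_2}\,d\rho$ diverges at the upper end of the range of $\rho$. Hence $e^{\psi_2}\cdot Z$ is a complete CAT(0) space of the form $O_{a,b}$. This completes the proof of Theorem A. ∎
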